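\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{note*}{Note}

\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Nb}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\lK}{\mathtt{K}}
\newcommand{\lS}{\mathtt{S}}
\newcommand{\lB}{\mathtt{B}}

\begin{document}

\title{$\COH$, multiple functionals, and Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dzhafarov and Patey: some instance of $\COH$ cannot be solved by finitely many Turing functionals from the limit-homogeneous sets of any stable coloring hyperarithmetical in it. The proof is by Baire category. It handles all numbers of colors at once, and uses only that the coloring depends on the instance in a Baire measurable way.
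\end{abstract}

\maketitle

\section{Introduction}

The \emph{$\SRT^2_2$ vs.\ $\COH$ problem} asked whether the stable part of Ramsey's theorem for pairs implies its cohesive part over $\omega$-models. Monin and Patey \cite{MP} showed that it does not. Less is known when the stable coloring may be much more complicated than the instance of $\COH$ it is meant to solve. This article gives a new proof of a theorem of Dzhafarov and Patey \cite{DP} about that situation. We begin with the principles involved.

\begin{definition}
\
\begin{enumerate}
\item A set $X$ is \emph{cohesive} for a countable family of sets if, for each set $C$ in the family, $X \cap C$ or $X \smallsetminus C$ is finite. The principle $\COH$ says that every such family has an infinite cohesive set.
\item A coloring $c : [\omega]^2 \to k$ is \emph{stable} if $\lim_y c(x,y)$ exists for every $x$, and a set is \emph{limit-homogeneous} for $c$ if this limit is constant on it. The principle $\D^2_{<\infty}$ says that for every $k$, every stable $k$-coloring has an infinite limit-homogeneous set.
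\end{enumerate}
\end{definition}

Dzhafarov \cite{Dz16} proved that $\COH$ is not Weihrauch reducible to $\SRT^2_{<\infty}$. On the other hand, Cholak, Dzhafarov, Hirschfeldt, and Patey \cite[Proposition 2.2]{CDHP} found, for each instance of $\COH$, a stable coloring arithmetical in it whose infinite \emph{homogeneous} sets uniformly compute solutions relative to the instance. For limit-homogeneous sets, the following is open as far as we know.

\begin{question}[Patey; see \cite{CDHP,DP}]\label{Q:omni}
Does every instance $C$ of $\COH$ admit a stable coloring, of any complexity, such that $C \oplus H$ computes a solution to $C$ whenever $H$ is infinite and limit-homogeneous?
\end{question}

The main theorem of \cite{DP} is that $\COH$ is not \emph{hyperarithmetically computably reducible to $\D^2_{<\infty}$ with finitely many functionals}. Written out, this is the following statement.

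\begin{theorem}[{\cite[Theorem 1.9]{DP}}]\label{T:main}
There is a countable family of sets $C$ with the following property. For every $k$, every stable $c : [\omega]^2 \to k$ hyperarithmetical in $C$, and all Turing functionals $\Psi_0,\ldots,\Psi_{s-1}$, there is an infinite limit-homogeneous set $H$ for $c$ such that no $\Psi_t(C \oplus H)$ is an infinite cohesive set for $C$.
\end{theorem}

\noindent (The abstract of \cite{DP} says ``homogeneous''. By the result of \cite{CDHP} just quoted, this must be read as ``limit-homogeneous'', as in their theorem.)

The argument in \cite{DP} uses three notions of forcing, with Mathias reservoirs that are names in the language of the first. It builds one candidate solution for each color, selects among the candidates by a pairing argument, and is then modified to pass from two colors to many. Here there are no names or forcing relations, and the number of colors plays no role. We fix one generic instance, write down one subset of one color class, and show that $H$ can be found inside it by finite extensions. We also need no analysis of low cohesive sets or low limit-homogeneous sets.

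Several ideas come from earlier work. Our topology is a version of Dzhafarov's Cohen forcing with locks (see \cite{Dz16} and \cite[Section 3]{CDHP}). The preservation of $\Sigma^0_2$ facts under locking, and the device of first making as many functionals as possible have finite output, are from \cite[Lemmas 2.2 and 2.5]{DP}. The use of low covers is due to Cholak, Jockusch, and Slaman \cite{CJS}. Taking limits of a name along a sequence of conditions is familiar from Miller forcing \cite{Miller}, and intersecting the partitions attached to incompatible guesses recalls Liu's argument \cite{Liu}. What we add is the system of colorings in Definition \ref{D:limits} and the partition lemma that goes with it, Lemma \ref{L:partition}.

Section \ref{S:construction} treats one coloring that depends Baire measurably on the instance. Section \ref{S:extension} deduces Theorem \ref{T:main}. No result of \cite{DP} is assumed.

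\begin{note*}
The two additions deal with a step of \cite{DP} that we could not justify as written. (Our numbering follows the arXiv version.) In the proof of Lemma 2.8 there, a column of the instance is locked, and the finite sets built so far are taken to keep their limit colors. For a coloring computable in the instance this is a $\Sigma^0_2$ fact, so it is preserved. For a hyperarithmetical coloring it can fail, since the limit color of $n$ may record whether column $n$ is locked.
\end{note*}

\section{Construction}\label{S:construction}

We identify $n$ with $\{0,\ldots,n-1\}$, and write $X < Y$ if each element of $X$ is less than each element of $Y$. A set $I$ is \emph{low over} $R$ if $(R \oplus I)' \leq_T R'$. We use the relativized low basis theorem \cite{JS}: every nonempty $\Pi^0_1(X)$ subclass of $2^\omega$ has a member low over $X$.

\subsection{Generic instances of $\COH$}

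Let $\W$ be the set of sequences $R = \seq{R_0,R_1,\ldots}$ of subsets of $\omega$. We call $R_n$ the $n$th \emph{column} of $R$. The instance of $\COH$ associated with $R$ is the family $C^R$ of all the sets
\[
C^R_{a,b} = \{ y : |R_a \cap y| < |R_b \cap y| \}, \qquad a,b \in \omega.
\]
The sets $C^R_{a,b}$ and $C^R_{b,a}$ are disjoint. If $R_a$ is finite and $R_b$ is infinite, then $C^R_{a,b}$ is cofinite.

Let $[R]_m$ be the set of $Q \in \W$ such that for each $n < m$, either $Q_n = R_n$, or $Q_n$ and $R_n$ are both infinite and agree below $m$. We give $\W$ the topology with these basic open sets. It is a product topology in which each factor is the disjoint sum of the usual space of infinite sets and the discrete space of finite sets. So it is Polish, and has the usual Borel sets. The \emph{truncation} $R[n,u]$ is obtained from $R$ by replacing $R_n$ with $R_n \cap u$. The map $R \mapsto R[n,u]$ is continuous and open, so preimages of meager sets under it are meager.

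For the rest of this section, fix a Baire measurable map $R \mapsto A^R$ from $\W$ to $k^\omega$, and Turing functionals $\Psi_0,\ldots,\Psi_{s-1}$. By adding a functional, we may assume that $\Psi_0(R \oplus H)(y)$ just queries and returns $H(y)$.

For each finite $K \subseteq \omega$ we define a coloring $A^{R,K}$. It describes what $A^R$ would look like if the columns in $K$ were truncated very late.

\begin{definition}\label{D:limits}
Let $A^{R,\emptyset} = A^R$. Suppose $A^{Q,K} \in k^\omega$ has been defined for all $Q \in \W$ and $K \subseteq n$. Let $\seq{A^{R,K \cup \{n\}} : K \subseteq n}$ be the lexicographically least accumulation point, as $u \to \infty$, of the tuples
\[
\seq{A^{R[n,u],K} : K \subseteq n},
\]
where tuples are coded as elements of the compact space $k^\omega$. We write $A^{R,K}_i$ for the set of numbers to which $A^{R,K}$ gives color $i$, and $A^R_i$ for $A^{R,\emptyset}_i$.
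\end{definition}

The least accumulation point of a sequence is a Borel function of the sequence, so each map $R \mapsto A^{R,K}$ is Baire measurable. Call a property of $R$ \emph{definable} if it is arithmetical in $R$ and finitely many of the $A^{R,K}$. There are countably many such properties, and each has the Baire property. Hence there is a comeager set on which all of them are relatively open. Intersecting it with its preimages under all finite compositions of truncations, we may assume it is closed under truncation. Call its members \emph{generic}. Thus:
\begin{equation}\tag{G}\label{G}
\parbox{0.85\textwidth}{if a generic $R$ has a definable property, then for some $m$ so does every generic $Q \in [R]_m$.}
\end{equation}
In particular, a generic $R$ has infinitely many infinite columns, because every nonempty open set contains generics with an infinite column as far out as we like.

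\begin{lemma}\label{L:transfer}
Let $R$ be generic and let $\theta$ be a $\Sigma^0_2$ formula true of $R$. Let $E$ and $J$ be finite sets with $J \subseteq [m,\infty)$. There is a generic $Q$ satisfying $\theta$ such that
\begin{enumerate}
\item $Q_n$ is finite for $n \in J$, and $Q_n = R_n$ for $n \notin J$ (so $Q \in [R]_m$);
\item $A^{Q,K}$ and $A^{R,K \cup J}$ agree on $E$ for all $K \subseteq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Treating the elements of $J$ in decreasing order, it is enough to consider $J = \{n\}$ and $m = n$. By Definition \ref{D:limits}, $Q = R[n,u]$ satisfies (1) and (2) for infinitely many $u$. Fixing a witness for $\theta$, we may assume $\theta$ is $\Pi^0_1$. By \eqref{G}, it holds of all generics in some $[R]_l$. If $u$ is large enough, then any finitely many bits of $R[n,u]$ are shared by all members of some nonempty open subset of $[R]_l$, and hence by a generic satisfying $\theta$. As $\theta$ is $\Pi^0_1$, it holds of $R[n,u]$.
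\end{proof}

\subsection{Reservoirs for monochromatic sets}

A \emph{$Y$-extension} of a finite set $D$ is a finite set $D \cup E$ with $D < E \subseteq Y$. When we write $\Psi_t(R \oplus D)(y) = 1$ for a finite $D$, we require that the computation ask no question about $D$ beyond $\max D$. Let
\[
\Out^R_t(D,Y) = \{ y : \Psi_t(R \oplus D^+)(y) = 1 \text{ for some $Y$-extension $D^+$ of $D$} \}.
\]
This set can only shrink if we replace $D$ by a $Y$-extension, or $Y$ by a subset.

A \emph{condition for $R$} is a tuple $(D_0,\ldots,D_{k-1},I)$, where each $D_i$ is a finite subset of $A^R_i$, and $I$ is infinite and low over $R$. Fix a generic $R$, and a condition for $R$ for which
\[
M = \{ \seq{i,t} \in k \times s : \Out^R_t(D_i,I) \text{ is finite} \}
\]
has the largest possible size. Note that $\seq{i,0} \notin M$ for all $i$. Fix $e$ with $\Phi_e(R') = (R \oplus I)'$.

Low sets can be quantified over by such indices, so all of this is a definable property of $R$. By \eqref{G}, there is an $N$ such that the following holds for every $Q$ in the set $\Nb$ of generic members of $[R]_N$. We have $\Phi_e(Q') = (Q \oplus I^Q)'$ for some set $I^Q$, and $(D_0,\ldots,D_{k-1},I^Q)$ is a condition for $Q$ that yields the same $M$, again of the largest possible size.

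A $\Sigma^0_2$ statement about $Q \oplus I^Q$ is $\Sigma^0_1$ in $\Phi_e(Q')$, so on $\Nb$ it is equivalent to a $\Sigma^0_2$ statement about $Q$. Therefore, for members of $\Nb$ and $m \geq N$, \emph{the formula $\theta$ in Lemma \ref{L:transfer} may mention $I^Q$}.

\begin{definition}
Let $Q \in \Nb$ and let $K$ be finite. A \emph{$K$-task for $Q$} is a tuple $(i,t,D,a,b)$ such that
\begin{itemize}
\item $\seq{i,t} \in (k \times s) \smallsetminus M$, and $D$ is an $(I^Q \cap A^{Q,K}_i)$-extension of $D_i$;
\item $a \in K$ or $Q_a$ is finite;
\item $b \notin K$ and $Q_b$ is infinite.
\end{itemize}
A set $Y \subseteq I^Q$ \emph{fails} this task if $\Out^Q_t(D,Y) \cap C^Q_{a,b}$ is finite.
\end{definition}

\begin{lemma}\label{L:ultra}
For each $Q \in \Nb$ and each finite $S \subseteq [N,\infty)$, there is an ultrafilter $\U_S$ on $I^Q$ such that, for every final segment $K$ of $S$, no member of $\U_S$ fails a $K$-task for $Q$.
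\end{lemma}

\begin{proof}
Failure passes to subsets. So it suffices to show that no finitely many sets, each failing such a task, cover a cofinite subset of $I^Q$. We argue by induction on $|S|$, for all $Q \in \Nb$ at once.

Suppose $Y_0,\ldots,Y_{l-1}$ form such a cover. Fix a task failed by each, and a bound $u$ on the uncovered numbers and on the finite sets witnessing the failures. The covers that fail these tasks with bound $u$ form a nonempty $\Pi^0_1(Q \oplus I^Q)$ class. So we may assume that each $Y_j$ is low over $Q$.

If $Y_j$ fails an $\emptyset$-task $(i,t,D,a,b)$, then $C^Q_{a,b}$ is cofinite, so $\Out^Q_t(D,Y_j)$ is finite. Were $Y_j$ infinite, replacing $D_i$ by $D$ and $I^Q$ by $Y_j$ would give a condition for $Q$ that adds $\seq{i,t}$ to $M$. Hence all such $Y_j$ are finite, and we discard them. Since $I^Q$ is infinite, some sets remain. So $S \neq \emptyset$, and each remaining task is a $K$-task with $n = \max S \in K$.

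By compactness, the existence of a cover failing the remaining tasks is a $\Sigma^0_2$ statement about $Q \oplus I^Q$. So are the inclusions $D \smallsetminus D_i \subseteq I^Q$ for these tasks. Apply Lemma \ref{L:transfer} to their conjunction, with $J = \{n\}$, $m = n$, and $E$ the union of the sets $D$. We get a $P \in \Nb$ for which the cover still exists, and each of our $K$-tasks for $Q$ is a $(K \smallsetminus \{n\})$-task for $P$. This contradicts the inductive hypothesis for $S \smallsetminus \{n\}$.
\end{proof}

\subsection{A partition lemma}

We want a set that has one and the same color under $A^R$, $A^{R,F_0}$, and $A^{R,F_1}$, where neither of $F_0,F_1$ contains the other. The two truncations will then demand opposite outputs from each functional. The next lemma finds $F_0$ and $F_1$. It involves no computability theory.

Fix an infinite $L \subseteq \omega$, and call its nonempty finite subsets \emph{blocks}. We use the idempotent ultrafilter from the Galvin--Glazer proof of Hindman's theorem (see \cite{BBH} or \cite[Chapter 2]{Tod}). This is an ultrafilter on the set of blocks that contains $\{X : \min X > m\}$ for each $m$, and whose limits satisfy
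\[
\lim_X \lim_Y f(X \cup Y) = \lim_X f(X)
\]
for every function $f$ on blocks with finite range.

\begin{lemma}\label{L:partition}
Let $\chi$ be a $k$-coloring of the pairs $(K,S)$ of finite subsets of $L$. There are $i < k$ and finite subsets $Z_0 < F_0$ and $Z_1 < F_1$ of $L$, with $F_0 \nsubseteq F_1$ and $F_1 \nsubseteq F_0$, that have the following property. For every $m$ there are finite $K^*,S^* \subseteq L \smallsetminus m$ such that
\[
\chi(K \cup K^*,\, Z_j \cup F_j \cup S^*) = i \quad \text{for all } K \in \{\emptyset,F_0,F_1\} \text{ and } j < 2.
\]
\end{lemma}

\begin{proof}
Consider words over the letters $\lK$, $\lS$, and $\lB$ (for ``both''). Use a word $w$ of length $l$ to label blocks $X_1 < \cdots < X_l$. Let $K_w$ be the union of the blocks labeled $\lK$ or $\lB$, and $S_w$ the union of those labeled $\lS$ or $\lB$. Put
\[
\widehat\chi(w) = \lim_{X_1} \cdots \lim_{X_l} \chi(K_w,S_w).
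\]
By idempotence, merging two adjacent equal letters does not change $\widehat\chi(w)$.

Choose $w$ so that the set $\{\widehat\chi(\lS\lB x w) : x \text{ a word}\}$ is minimal under inclusion, and let $i$ be in this set. By minimality, for every word $v$ ending in $w$ there is a word $x$ beginning with $\lB$ such that $\widehat\chi(\lS x v) = i$. Applying this three times gives, in turn, words $\delta$, $\beta$, $\alpha$, each beginning with $\lB$, such that $\delta$ ends in $w$, $\beta$ ends in $\lK$, and
\[
\widehat\chi(\lS\delta) = \widehat\chi(\lS\beta\delta) = \widehat\chi(\lS\alpha\overline\beta\delta) = i.
\]
Here $\overline\beta$ is $\beta$ with $\lK$ and $\lS$ interchanged.

Now label an increasing sequence of blocks by $\lS\alpha\beta\delta$. Let $X$ be the first block, and let $(K_\alpha,S_\alpha)$, $(K_\beta,S_\beta)$, $(K_\delta,S_\delta)$ come from the three following groups of blocks. Set
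\[
Z_0 = X \cup S_\alpha, \quad F_0 = K_\beta, \qquad
Z_1 = X, \quad F_1 = K_\alpha \cup S_\beta,
\]
and $(K^*,S^*) = (K_\delta,S_\delta)$. Then $Z_j < F_j$. The last block of $\beta$ lies in $F_0 \smallsetminus F_1$, and the first block of $\alpha$ lies in $F_1 \smallsetminus F_0$. After omitting unused blocks and merging repeated letters, the six pairs in the statement are described by these words:
\[
\begin{array}{c|ccc}
 & K = \emptyset & K = F_0 & K = F_1 \\ \hline
j = 0 & \lS\delta & \lS\lB\delta & \lS\alpha\overline\beta\delta \rule{0pt}{2.6ex}\\
j = 1 & \lS\delta & \lS\beta\delta & \lS\lB\delta
\end{array}
\]
As $\delta$ begins with $\lB$, we have $\widehat\chi(\lS\lB\delta) = \widehat\chi(\lS\delta)$. So the iterated limit of $\chi$ is $i$ for all six pairs. Choose the blocks labeled by $\lS\alpha\beta$ one at a time, keeping all six remaining iterated limits equal to $i$. This fixes the $Z_j$ and $F_j$. Given $m$, choose the blocks labeled by $\delta$ in the same way, above $m$.
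\end{proof}

\subsection{Assembling the pieces}

\begin{theorem}\label{T:generic}
For every generic $R$ there is an infinite set $H$, on which $A^R$ is constant, such that no $\Psi_t(R \oplus H)$ is an infinite cohesive set for $C^R$.
\end{theorem}

\begin{proof}
Let $D_0,\ldots,D_{k-1}$, $M$, $N$, $\Nb$, and $I^Q$ be as above, and let $L$ be the infinite set $\{n \geq N : R_n \text{ is infinite}\}$. For finite $K,S \subseteq L$, let $\U_S$ be given by Lemma \ref{L:ultra} for $R$, and let $\chi(K,S)$ be the color $i$ with $I^R \cap A^{R,K}_i \in \U_S$. Take $i,Z_0,F_0,Z_1,F_1$ from Lemma \ref{L:partition}, and pick $a_j \in F_j \smallsetminus F_{1-j}$ for $j < 2$. For $Q \in \Nb$, put
\[
Y^Q = I^Q \cap A^Q_i \cap A^{Q,F_0}_i \cap A^{Q,F_1}_i
\qquad\text{and}\qquad
C^Q_j = C^Q_{a_j,a_{1-j}}.
\]

\emph{Claim.} If $\seq{i,t} \notin M$, $j < 2$, and $D$ is a $Y^R$-extension of $D_i$, then the set $\Out^R_t(D,Y^R) \cap C^R_j$ is infinite.

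Suppose it is bounded by $u$. By \eqref{G}, choose $m > \max(F_0 \cup F_1) \geq N$ so that every generic $Q \in [R]_m$ satisfies
\begin{equation}\tag{$*$}\label{star}
D \smallsetminus D_i \subseteq Y^Q \qquad\text{and}\qquad \Out^Q_t(D,Y^Q) \cap C^Q_j \subseteq u.
\end{equation}
Take $K^*$ and $S^*$ from Lemma \ref{L:partition} for this $m$, and let $S = Z_j \cup F_j \cup S^*$.

By Lemma \ref{L:transfer} with $J = S^*$, the coloring $A^{R,F_j \cup S^*}$ agrees on $D$ with $A^{Q,F_j}$ for some generic $Q \in [R]_m$. By \eqref{star}, it therefore gives color $i$ to all of $D \smallsetminus D_i$. So $(i,t,D,a_j,a_{1-j})$ is an $(F_j \cup S^*)$-task for $R$, and $F_j \cup S^*$ is a final segment of $S$. By the choice of $K^*$ and $S^*$, the set
\[
Y^* = I^R \cap A^{R,K^*}_i \cap A^{R,F_0 \cup K^*}_i \cap A^{R,F_1 \cup K^*}_i
\]
belongs to $\U_S$, so it does not fail this task. Hence there are $y \geq u$ and a $Y^*$-extension $D^+$ of $D$ with
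\[
y \in C^R_j, \qquad \Psi_t(R \oplus D^+)(y) = 1, \qquad D^+ \smallsetminus D \subseteq I^R.
\]
Apply Lemma \ref{L:transfer} to these three facts, with $J = K^*$ and $E = D^+$. They remain true of a generic $Q \in [R]_m$, and part (2) of that lemma turns $D^+ \smallsetminus D \subseteq Y^*$ into $D^+ \smallsetminus D \subseteq Y^Q$. So $y \in \Out^Q_t(D,Y^Q) \cap C^Q_j$, contrary to \eqref{star}. This proves the claim.

Starting from $D_i$, use the claim to take successive $Y^R$-extensions so that, for each $t$ with $\seq{i,t} \notin M$ and each $j < 2$, infinitely many $y \in C^R_j$ receive a computation with value $1$ from $\Psi_t$. Let $H \subseteq A^R_i$ be the union of these extensions. It is infinite because $\seq{i,0} \notin M$. If $\seq{i,t} \notin M$, then $\Psi_t(R \oplus H)$ takes the value $1$ infinitely often on each of the disjoint sets $C^R_0$ and $C^R_1$, so it is not a cohesive set for $C^R$. If $\seq{i,t} \in M$, it takes the value $1$ only on the finite set $\Out^R_t(D_i,I^R)$.
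\end{proof}

\section{Extension to all hyperarithmetical colorings}\label{S:extension}

It remains to find one $R$ that serves for every coloring and every list of functionals.

\begin{proof}[Proof of Theorem \ref{T:main}]
For each $k \geq 1$ and each $\Pi^1_1$ formula $\varphi(R,x,i)$, define a map $\W \to k^\omega$ as follows. Send $R$ to the function with graph $\{\seq{x,i} : \varphi(R,x,i)\}$ if this is a function $\omega \to k$, and to the zero function otherwise. Analytic sets in a Polish space have the Baire property \cite[Theorem 21.6]{Kechris}, so this map is Baire measurable. There are countably many such maps and countably many finite lists of functionals. By the Baire category theorem, some $R$ satisfies the conclusion of Theorem \ref{T:generic} for all of them. Let $C = C^R$, so that $C \leq_T R$.

If $c$ is a stable coloring hyperarithmetical in $C$, then $x \mapsto \lim_y c(x,y)$ is hyperarithmetical in $R$. It is therefore the value at $R$ of one of our maps. Also, each functional applied to $C \oplus H$ can be rewritten as a functional applied to $R \oplus H$. Theorem \ref{T:generic} now supplies the required limit-homogeneous set.
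\end{proof}

The same proof works for any countable collection of Baire measurable maps. It does use measurability, and also that the list of functionals is finite, so it does not answer Question \ref{Q:omni}.

\end{document}
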